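\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf\huge A flute with arbitrary holes\\ sounds like a string\\}
{\Large\bf Optimal one-dimensional models for the resonances of a thin tube}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Laplacian in a tube of diameter $\eps$, with Dirichlet condition on the open parts of the boundary and Neumann condition on the rest. For a square tube with one side hole of size $\eps^2$, Joly proved that each eigenvalue converges to the corresponding eigenvalue of a one-dimensional operator. We prove that, for any Lipschitz tube and any set of holes, the inverse of the Laplacian differs from the Green operator of a vibrating string by an operator whose norm is exactly of order $\eps^2$. The constants do not depend on the holes. For Joly's flute, with one or several holes, we give an explicit operator which approximates all the inverse eigenvalues with the same accuracy. We also show that each eigenvalue is, up to an exponentially small error, the sum of a convergent power series in $\eps$, whose linear term is explicit and positive.
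\end{abstract}

\section{Introduction and main results}

This paper is about the accuracy of one-dimensional models of wind instruments. We look for a model which is valid for every pattern of holes and whose error is as small as a one-dimensional model allows.

\vspace{3mm}
{\noindent\bf The flute with a small hole.}\\
In the simplest description of a flute, the resonance frequencies are the square roots of the eigenvalues of the Laplacian in the bore. The pressure vanishes on the openings and satisfies the Neumann condition on the walls. Joly \cite{Joly} considers the tube
\begin{equation}\label{flute}
\Omega_\eps=(0,1)\times(-\eps,0)\times(-\eps/2,\eps/2).
\end{equation}
It is open on the \emph{mouth} $[0,\eps]\times\{0\}\times[-\eps/2,\eps/2]$, on the end $\{x_1=1\}$ and on a hole $(a,0,0)+\delta\eps^2S$, where $S=[-\frac12,\frac12]\times\{0\}\times[-\frac12,\frac12]$. Using the method of \cite{CLM}, he proves that, for fixed $k$, $a$ and $\delta$, the $k$-th eigenvalue converges to the $k$-th eigenvalue of the operator $A$ associated with the form
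$$\int_0^1|u'|^2+\alpha\delta\,u(a)^2,\qquad u\in H^1_0(0,1).$$
Here $\alpha=\int_{x_2<0}|\grad\zeta|^2$, where $\zeta$ is harmonic in $\{x_2<0\}$, vanishes on $S$, satisfies the Neumann condition on the rest of the plane and tends to $1$ at infinity. The proof is by compactness and gives no rate.

\vspace{3mm}
{\noindent\bf Related results and techniques.}\\
Quantitative results on thin domains usually concern a prescribed geometry. Khrabustovskyi and Post \cite{KP} obtain a $\delta$-interaction from a strip with a room and a passage, with rates for the resolvent and the spectrum. Grieser \cite{Grieser} obtains complete expansions for tubes whose junctions have a fixed shape at scale $\eps$, which excludes holes of size $\eps^2$. Periodically alternating boundary conditions on a strip are treated in \cite{BBC}. For thin convex domains with Neumann condition, a quadratic comparison with a weighted interval is given in \cite{Hu}. For arbitrary Dirichlet sets in a fixed domain, there is the compactness theory of Dal Maso and Mosco \cite{DMM}, and Sato \cite{Sato} has estimates for the regime in which the solutions tend to zero. We know of no earlier error estimate for a thin tube which is uniform over all sets of holes.

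Several of our tools are classical. Trial functions with prescribed level sets go back at least to \cite{PS}. Harmonic functions are used to derive the horn equation in \cite{Weibel} and as coordinates in homogenization in \cite{OZ}. The passage from a Poincar\'e inequality on the orthogonal complement of a trial space to eigenvalue bounds is the duality argument of finite element theory, see \cite{Liu}. Our main new ingredient is such an inequality with a constant independent of the holes (Proposition \ref{poincare}). For the flute \eqref{flute}, we use boundary layers as in \cite{MNP,Grieser} and the analytic treatment of small holes described in \cite{DLM}.

\vspace{3mm}
{\noindent\bf Notations and main results.}\\
Let $d\geq2$, let $\omega\subset\RR^{d-1}$ be a bounded connected Lipschitz open set containing $0$, and let $\Lambda\geq1$. A \emph{tube} is a set
$$\Omega_\eps=\Theta\big((0,1)\times\eps\omega\big)\subset\RR^d,$$
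where $\Theta$ is bi-Lipschitz and $|D\Theta|,|(D\Theta)^{-1}|\leq\Lambda$ almost everywhere. The map $\Theta$ may depend on $\eps$. The tube may thus be bent or conical, and may have rough walls or short chimneys.

The open part is an arbitrary closed set $F\subset\partial\Omega_\eps$. Let $\Dc$ be the space of Lipschitz functions on $\overline\Omega_\eps$ vanishing near $F$, and let $V$ be its closure in $H^1(\Omega_\eps)$. We only assume that $F$ is not negligible, that is, $1\notin V$. We equip $V$ with the scalar product $\Ec(u,v)=\int\grad u\cdot\grad v$ and write $\Ec(u)=\Ec(u,u)$. Let $\Delta_\eps$ be the associated positive Laplacian and $\lambda^1_\eps\leq\lambda^2_\eps\leq\dots$ its eigenvalues. We denote by $G_\eps$ both its inverse and its Green function.

The model is built from two static pressure fields, created by point sources near the two ends. We set $q=\Theta(\eps,0)$, $p=\Theta(1-\eps,0)$ and
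$$\Phi=G_\eps(\cdot,p),\qquad\Psi=G_\eps(\cdot,q),\qquad W=G_\eps(p,q),\qquad X=\Phi/\Psi.$$
Let $M$ be the image of the measure $\Psi^2dx$ by $X$. The \emph{string} of the tube is the problem $-Wf''=\lambda fM$ on $(0,\infty)$, with $f(0)=0$ and $f'(\infty)=0$. Its eigenvalues $\tilde\lambda^1_\eps\leq\tilde\lambda^2_\eps\leq\dots$ are the min-max values of
\begin{equation}\label{string}
\frac{W\int_0^\infty|f'|^2dt}{\int_0^\infty f^2\,dM}\quad\text{on}\quad\mathcal H=\{f:\ f(0)=0,\ f'\in L^2(0,\infty)\}.
\end{equation}
Transported to the tube by $f\mapsto\Psi f(X)$, its Green operator is the operator $\Gamma_\eps$ on $L^2(\Omega_\eps)$ with kernel
$$\Gamma_\eps(x,y)=\frac1W\min\big(\Phi(x)\Psi(y),\ \Phi(y)\Psi(x)\big).$$

\begin{theorem}\label{th1}
There exist $c,C>0$, depending only on $\omega$ and $\Lambda$, such that for every $\eps\leq1/8$, every tube $\Omega_\eps$ and every non-negligible closed set $F\subset\partial\Omega_\eps$, the operator $G_\eps-\Gamma_\eps$ is non-negative and
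$$c\,\eps^2\leq\|G_\eps-\Gamma_\eps\|_{L^2\to L^2}\leq C\eps^2.$$
Moreover,
$$\forall k\geq1,\qquad0\leq\frac1{\lambda^k_\eps}-\frac1{\tilde\lambda^k_\eps}\leq C\eps^2.$$
\end{theorem}

For Joly's flute we can be fully explicit. We consider the tube \eqref{flute} with the same mouth and open end, and with $n\geq1$ holes $(a_i,0,0)+\delta_i\eps^2S$, where $0<a_1<\dots<a_n<1$. Then $V$ is the space of $H^1$ functions with zero trace on the open parts. With $\vartheta(\tau)=\sum_{l,m\in\ZZ}e^{-\pi\tau(l^2/2+2m^2)}$, we set
\begin{equation}\label{constants}
\ell=\frac2\pi\log\sinh\frac\pi2\approx0.531,\qquad
\gamma=\frac1{\pi\sqrt2}\Big(\int_1^\infty\frac{\vartheta(\tau)-1}{\sqrt\tau}\,d\tau-2\Big)\approx-0.401.
\end{equation}
Let $A_\eps$ be the operator associated with the form
$$\int_{\ell\eps}^1|u'|^2+\sum_{i=1}^n\frac{\alpha\delta_i}{1+\gamma\alpha\delta_i\eps}\,u(a_i)^2,\qquad u\in H^1_0(\ell\eps,1),$$
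and let $\lambda^k(A_\eps)$ be its eigenvalues. For $n=1$, $A_0$ is Joly's operator $A$. We denote by $\lambda^k$ the eigenvalues of $A_0$, which are simple, and by $u_k$ its $L^2$-normalized eigenfunctions.

\begin{theorem}\label{th2}
There exist $\eps_0,\eta_0,C>0$, depending only on $a_1,\dots,a_n$, such that, if $\eps\leq\eps_0$ and $0<\delta_i\leq\eta_0/\eps$ for all $i$, then
$$\forall k\geq1,\qquad\Big|\frac1{\lambda^k_\eps}-\frac1{\lambda^k(A_\eps)}\Big|\leq C\big(1+\max_i\delta_i\big)\eps^2.$$
For fixed $\delta_i$, it follows that $|\lambda^k/\lambda^k_\eps-1|\leq C'(\eps+\eps^2k^2)$, with $C'$ independent of $k$ and $\eps$.
\end{theorem}

\begin{theorem}\label{th3}
Fix $k$, the $a_i$ and the $\delta_i$. There exist $c>0$ and a real power series $\sum\lambda^k_m\eps^m$, with positive radius of convergence, such that
$$\lambda^k_\eps=\lambda^k+\sum_{m\geq1}\lambda^k_m\eps^m+O(e^{-c/\eps}).$$
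Its first coefficient is
$$\lambda^k_1=\ell\,u_k'(0)^2-\gamma\alpha^2\sum_{i=1}^n\delta_i^2u_k(a_i)^2>0.$$
\end{theorem}

We comment on these results in Section \ref{discuss}. Theorem \ref{th1} is proved in Sections \ref{sec-string} and \ref{sec-poincare}. Section \ref{zoom} describes the boundary layers of the flute, and Sections \ref{sec-th2} and \ref{sec-th3} contain the proofs of Theorems \ref{th2} and \ref{th3}. The theorem of \cite{Joly} is not used.

\section{Discussion}\label{discuss}

\begin{itemize}
\item The Green function of a positive Sturm--Liouville operator is exactly of the form $\Gamma_\eps(x,y)$, with $\Phi$ and $\Psi$ the solutions satisfying the left and right boundary conditions. Theorem \ref{th1} says that this formula survives in a tube, however it is pierced. The holes may be large, numerous, close to each other or fractal. Along any family of tubes and holes, $\lambda^k_\eps$ has a finite limit if and only if $\tilde\lambda^k_\eps$ has the same limit.

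\item The modes are also described. If $\Delta_\eps u=\lambda u$, then $u-\lambda\Gamma_\eps u=\lambda(G_\eps-\Gamma_\eps)u$. Hence $u$ is at distance at most $C\eps^2\lambda\|u\|_{L^2}$ from a function $\Psi f(X)$.

\item No model whose $k$-th eigenvalue is at least $ck^2$ can approximate all the $1/\lambda^k_\eps$ with error $o(\eps^2)$. Indeed, for $k\geq1/\eps$, the tube contains $k$ disjoint balls of radius of order $\eps(k\eps)^{-1/d}$. Thus $1/\lambda^k_\eps\geq c'\eps^2(k\eps)^{-2/d}$, which exceeds $1/(ck^2)$ by a multiple of $\eps^2$ when $k\eps$ is a large constant. In particular, the order $\eps^2$ in Theorem \ref{th2} is optimal for fixed $\delta_i$.

\item Theorem \ref{th2} contains Joly's theorem and extends it to all $k=o(1/\eps)$. By Theorem \ref{th3}, the rate of convergence to $\lambda^k$ is exactly $\eps$, for every $k$, $a$ and $\delta$, and the limit model always predicts too low a note. The mouth shortens the tube by $\ell\eps$, and the inertance $1/(\alpha\delta)$ of a hole is lowered by $|\gamma|\eps$. Length corrections of this type are familiar to acousticians, see \cite{Keefe}.

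\item We keep the Dirichlet idealization of \cite{Joly}, so radiation into the outer air is not treated. Theorems \ref{th2} and \ref{th3} use the flat wall around the holes and are proved only for the tube \eqref{flute}.
\end{itemize}

\section{The string inside the tube}\label{sec-string}

In this section and the next one, we dilate the tube by $L=1/\eps\geq8$ and drop the index $\eps$. Up to unitary equivalence, this multiplies $G_\eps$ and $\Gamma_\eps$ by $\eps^{-2}$. The constants $c,C>0$ depend only on $\omega$ and $\Lambda$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

For $x=\Theta(x_1,\tilde x)\in\overline\Omega$, we set $s(x)=x_1\in[0,L]$. We write $o_y=\Theta(y,0)$, so that $q=o_1$ and $p=o_{L-1}$. We use the following subsets of $\Omega$:
$$\Sigma_y=\{s=y\},\qquad Q_y=\{|s-y|<1\},\qquad Q'_y=\{|s-y|<1/2\}.$$

\subsection{A Harnack inequality which ignores the holes}

Let $I\subset\RR$ be an open interval. We call $u$ a \emph{subsolution} in $\{s\in I\}$ if it is $H^1$ on $\Omega\cap\{s\in I'\}$ for all $I'\Subset I$, and if $\Ec(u,g)\leq0$ for every Lipschitz $g\geq0$ on $\overline\Omega$ with support in $\{s\in I\}$. The test function $g$ need not vanish on $F$. We call $u$ a supersolution if $-u$ is a subsolution.

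\begin{lemma}\label{moser}
Let $2\leq y\leq L-2$ and let $u\geq0$ be continuous in $Q_y$.
\begin{enumerate}
\item[(i)] If $u$ is a subsolution in $Q_y$, then $\sup_{\Sigma_y}u\leq C_\theta\|u\|_{L^\theta(Q'_y)}$ for all $\theta>0$.
\item[(ii)] If $u$ is a supersolution in $Q_y$, then $\inf_{\Sigma_y}u\geq c\|u\|_{L^1(Q'_y)}$.
\item[(iii)] If $u$ is harmonic in $Q_y$, with no boundary condition, then $u\geq c\,u(o_y)$ on $B(o_y,c)$ and $\|u\|_{L^\theta(Q'_y)}\leq Cu(o_y)$ for some $\theta=\theta(\omega,\Lambda)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pull back by $\Theta$, flatten the wall by bi-Lipschitz charts and reflect $u$ evenly. This gives sub- or supersolutions of uniformly elliptic equations in divergence form. Then (i) and (ii) follow, by a finite covering, from the local bound and the weak Harnack inequality of De Giorgi and Moser, see \cite[Theorems 8.17 and 8.18]{GT} and, for small $\theta$, \cite[Chapter 4]{HL}. In case (iii), the lower bound is Harnack's inequality. Since $\omega$ is Lipschitz, Harnack chains also give $u(\Theta(x_1,\tilde x))\leq Cu(o_y)\,\mathrm{dist}(\tilde x,\partial\omega)^{-C}$ in $Q'_y$, and a small power of this bound is integrable.
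\end{proof}

We write $H^\pm=\max(\pm H,0)$.

\begin{lemma}\label{harnack}
Let $2\leq y\leq L-2$ and $B\geq0$. Assume that, in $Q_y$, $H$ is harmonic, $H\geq-B$, and $H^+$ and $H^-$ are subsolutions. Then
\begin{align}
\sup_{\Sigma_y}H^+&\leq C\big(H(o_y)+B\big),\label{h1}\\
\sup_{\Sigma_y}H^-&\leq B-c\min\big(B,H(o_y)+B\big).\label{h2}
\end{align}
\end{lemma}
\begin{proof}
Since $H^+\leq H+B$, we get \eqref{h1} from (i) applied to $H^+$ and (iii) applied to $H+B$. The function $B-H^-=\min(B,H+B)$ is a non-negative supersolution. By (iii), it is at least $c\min(B,H(o_y)+B)$ on $B(o_y,c)$, and (ii) gives \eqref{h2}.
\end{proof}

\subsection{The functions $\min(\Phi,t\Psi)$}

For small $r>0$, let $\Phi_r\in V$ be the image by $G$ of the uniform probability density on $B(p,r)$, and define $\Psi_r$ similarly from $B(q,r)$. These functions are positive. By the mean value property, $\Phi_r=\Phi$ outside $B(p,r)$, $\Psi_r=\Psi$ outside $B(q,r)$ and $\Ec(\Phi_r,\Psi_r)=W$. The minimum of $\Phi_r$ on $B(p,r)$ and that of $\Psi_r$ on $B(q,r)$ tend to $+\infty$ when $r\to0$. For $t>0$, we set
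$$H_t=\Phi-t\Psi,\qquad m_t=\min(\Phi,t\Psi)=\Phi-H_t^+=t\Psi-H_t^-.$$

\begin{lemma}\label{mt}
\begin{enumerate}
\item[(i)] We have $m_t\in V$ and $\Ec(m_\tau,m_t)=W\min(\tau,t)$.
\item[(ii)] $H_t^+$ is a subsolution in $\{s<L-1\}$ and $H_t^-$ is a subsolution in $\{s>1\}$.
\item[(iii)] There is a Radon measure $\nu_t\geq0$ on $\overline\Omega\setminus F$ such that $\Ec(m_t,\varphi)=\int\varphi\,d\nu_t$ for all $\varphi\in\Dc$. If $g\geq0$ is Lipschitz and supported in $\{s<L-1\}$, then $\int g\,d\nu_t\leq-\Ec(H_t^+,g)$. If it is supported in $\{s>1\}$, then $\int g\,d\nu_t\leq-\Ec(H_t^-,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $r$ small, $m_t=\min(\Phi_r,t\Psi_r)\in V$. Let $\tau\leq t$ and write $m_t=\Phi_r-v$ and $m_\tau=\tau\Psi_r-w$, with $v=(\Phi_r-t\Psi_r)^+$ and $w=(\tau\Psi_r-\Phi_r)^+$. For $r$ small, $v$ vanishes on $B(q,r)$ and $w$ on $B(p,r)$, so $\Ec(\Psi_r,v)=\Ec(\Phi_r,w)=0$. Since $vw=0$, we also have $\Ec(v,w)=0$. Hence $\Ec(m_\tau,m_t)=\tau W$.

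(ii) Let $g\geq0$ be Lipschitz and supported in $\{s<L-1\}$. For $\theta>0$, the function $g\min(H_t^+/\theta,1)$ belongs to $V$ and vanishes near $p$ and $q$. Testing the equation of $H_t$ with it and dropping a non-negative term, we get
$$\int\min(H_t^+/\theta,1)\,\grad H_t^+\cdot\grad g\leq0.$$
Then we let $\theta\to0$. The case of $H_t^-$ is symmetric.

(iii) If $\varphi\in V$ is supported in $\{s<L-1\}$, then
\begin{equation}\label{flux}
\Ec(m_t,\varphi)=-\Ec(H_t^+,\varphi),
\end{equation}
and the same holds with $H_t^-$ in $\{s>1\}$. By (ii) and a partition of unity, $\Ec(m_t,\cdot)$ is non-negative on non-negative elements of $\Dc$, so it is a measure. If $\varphi\in\Dc$ and $0\leq\varphi\leq g$, then (ii) applied to $g-\varphi$ gives $\int\varphi\,d\nu_t=-\Ec(H_t^\pm,\varphi)\leq-\Ec(H_t^\pm,g)$. We take the supremum over $\varphi$.
\end{proof}

Let $V_1\subset V$ be the closed span of the $m_t$, and let $\Pi$ be the $\Ec$-orthogonal projection onto $V_1$.

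\begin{prop}\label{galerkin}
The map $f\mapsto\Psi f(X)$ is an isometry from $\mathcal H$, with the squared norm $W\int|f'|^2$, onto $V_1$. We have $\Gamma=\Pi G$, and the non-zero eigenvalues of $\Gamma$ are the inverses of the eigenvalues of the string.
\end{prop}
\begin{proof}
The functions $e_t=\min(\cdot,t)$ satisfy $\langle f,e_t\rangle_{\mathcal H}=Wf(t)$. Hence they span a dense subspace of $\mathcal H$ and, by Lemma \ref{mt}(i), the map $e_t\mapsto m_t=\Psi e_t(X)$ extends to an isometry onto $V_1$. This isometry is $f\mapsto\Psi f(X)$, because convergence in $\mathcal H$ implies pointwise convergence.

Let $g\in L^2(\Omega)$ and write $\Pi Gg=\Psi f(X)$. Then
$$Wf(t)=\Ec(\Pi Gg,m_t)=\Ec(Gg,m_t)=\int g\,m_t.$$
Taking $t=X(x)$ and multiplying by $\Psi(x)/W$, we get $\Pi Gg=\Gamma g$. Thus $\Gamma=\iota\iota^*$, where $\iota:V_1\to L^2(\Omega)$ is the inclusion. Its non-zero eigenvalues are those of $\iota^*\iota$, which are the max-min values of $\|u\|^2/\Ec(u)$ on $V_1$. This quotient is the inverse of \eqref{string}.
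\end{proof}

\section{A Poincar\'e inequality uniform in the holes}\label{sec-poincare}

Theorem \ref{th1} rests on the following result.

\begin{prop}\label{poincare}
If $u\in V$ is $\Ec$-orthogonal to $V_1$, then $\|u\|^2\leq C\Ec(u)$.
\end{prop}

Such a function has zero mean for each measure $\nu_t$. We show that, for a suitable $t$, this measure is concentrated near any prescribed section of the tube. We fix an integer $j$ with $4\leq j\leq L-4$ and set
$$t=X(o_j),\qquad H=H_t,\qquad\nu=\nu_t,\qquad D=\Omega\cap\{|s-j|<2\}.$$
Notice that $H(o_j)=0$.

\begin{lemma}\label{decay}
There exists $N>0$ such that
\begin{equation}\label{eq-decay}
H^+\leq CNe^{-c(j-s)}\ \text{ on }\{s\leq j+2\},\qquad H^-\leq CNe^{-c(s-j)}\ \text{ on }\{s\geq j-2\}.
\end{equation}
Moreover, there is a smooth connected open set $\omega'\Subset\omega$, containing $0$ and depending only on $\omega$ and $\Lambda$, such that both sets
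$$E_\pm=\{\pm H\geq cN\}\cap D',\qquad\text{where }D'=\Theta\big((j-\tfrac32,j+\tfrac32)\times\omega'\big),$$
have measure at least $c$.
\end{lemma}
\begin{proof}
For $2\leq y\leq L-2$, let $h^\pm(y)=\sup_{\Sigma_y}H^\pm$. These numbers are finite by Lemma \ref{moser}(i). The function $g=(H^+-h^+(y))^+\mathbf 1_{s<y}$ belongs to $H^1(\Omega)$. By density, it can be used as a test function in Lemma \ref{mt}(ii), which gives $\Ec(g)\leq0$ and so $g=0$. Arguing in the same way with $H^-$, we obtain
$$h^+(y)=\sup_{s\leq y}H^+,\qquad h^-(y)=\sup_{s\geq y}H^-.$$
In particular, $h^+$ is non-decreasing and $h^-$ is non-increasing.

\noindent\underline{The size of $H$.} Set $N=h^-(j-1)$. If $N=0$, the harmonic function $H$ has a local minimum $0$ at $o_j$. By analyticity it vanishes in $\Omega\setminus\{p,q\}$, which is absurd. So $N>0$.

The function $H+N$ is non-negative and harmonic in $\{j-1<s<L-1\}$, and equals $N$ at $o_j$. Harnack's inequality gives $H(o_{j+2})+N\leq CN$, and \eqref{h1} gives $h^+(j+2)\leq Ch^-(j-1)$. Symmetrically, $h^-(j-2)\leq Ch^+(j+1)$. By monotonicity, the four numbers
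$$h^+(j+1),\quad h^+(j+2),\quad h^-(j-1),\quad h^-(j-2)$$
all lie between $cN$ and $CN$.

\noindent\underline{The decay.} Let $y$ be an integer with $j+1\leq y\leq L-2$. We apply Lemma \ref{harnack} with $B=h^-(y-1)\leq N$. By \eqref{h1},
$$H(o_y)+B\geq c\,h^+(y)\geq c\,h^+(j+1)\geq cN\geq cB.$$
Then \eqref{h2} gives $h^-(y)\leq(1-c)h^-(y-1)$. Iterating, we get the second bound of \eqref{eq-decay}. The first one is symmetric.

\noindent\underline{The sets $E_\pm$.} We know that $|H|\leq CN$ in $D$. By Lemma \ref{moser}(i) with $\theta=1$, we have $\int_{Q'_{j\pm1}}H^\pm\geq cN$. Hence $\{\pm H\geq cN\}\cap Q'_{j\pm1}$ has measure at least $c$. It remains to choose $\omega\setminus\omega'$ of small enough measure.
\end{proof}

\begin{lemma}\label{measure}
The total mass $|\nu|$ is finite and $|\nu|\geq cN$. If $u$ is Lipschitz on $\overline\Omega$ and $u_j$ is its mean on $Q_j$, then
\begin{equation}\label{eq-measure}
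\int|u-u_j|\,d\nu\leq CN\Big(\int_\Omega e^{-c|s-j|}|\grad u|^2\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
For integers $i\geq0$, let $\chi_i=(1-|s-i|)^+$. These functions form a partition of unity. The Caccioppoli inequality for subsolutions and \eqref{eq-decay} give $\|\grad H^-\|_{L^2(Q_i)}\leq CNe^{-c|i-j|}$ if $i\geq j$, and the same bound for $H^+$ if $i<j$. By Lemma \ref{mt}(iii), every Lipschitz function $g\geq0$ satisfies
$$\int\chi_ig\,d\nu\leq CNe^{-c|i-j|}\|g\|_{H^1(Q_i)}.$$
Taking $g=1$ shows that $|\nu|$ is finite. Now take $g=|u-u_j|$, and let $Q_{ij}$ be the smallest portion of the tube containing $Q_i$ and $Q_j$. The Poincar\'e--Wirtinger inequality gives
$$\|g\|_{H^1(Q_i)}\leq C(1+|i-j|)\|\grad u\|_{L^2(Q_{ij})}.$$
Summing over $i$, we obtain \eqref{eq-measure} with a smaller $c$.

To bound $|\nu|$ from below, let $\tilde H$ be harmonic in $D$ with $\tilde H-H^+\in H^1_0(D)$. Then $\tilde H\geq H^+\geq0$. So $\tilde H\geq cN$ on $E_+$ and, by Harnack's inequality, $\tilde H\geq cN$ on $D'$. Let $\varphi\in H^1_0(D)$ solve $-\Delta\varphi=\mathbf 1_{E_-}$. We have $0\leq\varphi\leq C$ because $D$ has bounded diameter. Since $H^+=0$ on $E_-$, \eqref{flux} gives
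$$cN\leq\int_{E_-}(\tilde H-H^+)=\int_D\grad(\tilde H-H^+)\cdot\grad\varphi=-\Ec(H^+,\varphi)=\Ec(m_t,\varphi).$$
The function $\varphi$ is a limit in $V$ of elements of $\Dc$ with values in $[0,C]$. Hence the last term is at most $C|\nu|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poincare}]
For $u\in\Dc$, we have $u_j|\nu|=\Ec(m_t,u)-\int(u-u_j)\,d\nu$. Lemma \ref{measure} yields
$$|u_j|\leq\frac CN|\Ec(m_t,u)|+C\Big(\int_\Omega e^{-c|s-j|}|\grad u|^2\Big)^{1/2}.$$
By density, this holds for all $u\in V$. If $u$ is orthogonal to $V_1$, the first term vanishes for every $j$, so $\sum_j|u_j|^2\leq C\Ec(u)$. The sets $\{|s-j|<5\}$, for $4\leq j\leq L-4$, cover $\Omega$ with bounded overlap. We conclude by the Poincar\'e--Wirtinger inequality in each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\noindent\underline{The upper bound.} Let $g\in L^2(\Omega)$ and $u=(G-\Gamma)g$. By Proposition \ref{galerkin}, $u=(1-\Pi)Gg$, so $\int gu=\Ec(Gg,u)=\Ec(u)\geq0$. Proposition \ref{poincare} gives $\|u\|^2\leq C\int gu\leq C\|g\|\|u\|$. Thus $0\leq G-\Gamma\leq C$. The estimate on the eigenvalues follows from the min-max principle and Proposition \ref{galerkin}.

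\noindent\underline{The lower bound.} We use Lemma \ref{decay} with $j=4$ and set
$$Y=\frac{\Psi(o_j)}N\,\frac H\Psi=\frac{\Psi(o_j)}N(X-t).$$
By Harnack's inequality and interior estimates, $Y$ and $\Psi(o_j)/\Psi$ are bounded by $C$ in $\mathcal C^2$ on a neighbourhood of $D'$ of width $c$. Moreover, $\pm Y\geq c$ on $E_\pm$. Hence $|\grad Y|\geq c$ at some point of $D'$. In suitable Euclidean coordinates centred at this point, $\partial_1Y\geq c$ on a ball of radius $c$. Let $\varphi\geq0$ be a fixed bump function in this ball, and set
$$b=\partial_1Y\,\partial_2\varphi-\partial_2Y\,\partial_1\varphi,\qquad g=\Psi(o_j)\,b/\Psi.$$
If $\beta$ is of class $\mathcal C^1$, then $\int\beta'(Y)\,b=\int\big(\partial_1(\beta(Y))\,\partial_2\varphi-\partial_2(\beta(Y))\,\partial_1\varphi\big)=0$. Therefore $\int g\,m_\tau=0$ for all $\tau$, that is, $\Gamma g=0$.

On the other hand, $\int x_2\,b=-\int\varphi\,\partial_1Y\leq-c$, so $\|g\|\geq c$. We also have $g\in V$ and $\Ec(g)\leq C$. Since $\|g\|^4=\Ec(Gg,g)^2\leq\Ec(g)\int g\,Gg$, we get $\int g\,(G-\Gamma)g\geq c\|g\|^2$.
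\end{proof}

\section{Focusing on the holes and on the mouth}\label{zoom}

From now on we study the flute \eqref{flute}, dilated by $L=1/\eps$. Thus $\Omega=(0,L)\times\omega_0$, where $\omega_0=(-1,0)\times(-\frac12,\frac12)$ has area $1$. The holes are the squares $P_i+\eta_iS$, where $P_i=(b_i,0,0)$, $b_i=a_iL$ and $\eta_i=\delta_i\eps$. We denote by $\bar u(x_1)$ the mean of $u$ on a section. The spectral parameter $z=\kappa^2$ is small, and $\Delta$ is the usual Laplacian.

\subsection{The Green function near a hole}

Let $0=\beta_0<\beta_1=\pi^2\leq\dots$ be the Neumann eigenvalues of $\omega_0$, with orthonormal eigenfunctions $\psi_m$. In $\RR\times\omega_0$, we set
\begin{align*}
G_z^\perp(x,y)&=\sum_{m\geq1}\frac{e^{-\sqrt{\beta_m-z}\,|x_1-y_1|}}{2\sqrt{\beta_m-z}}\,\psi_m(\tilde x)\psi_m(\tilde y),\\
\Kc_z(x,y)&=G_z^\perp(x,y)-\frac{\sin\big(\kappa(x_1-y_1)^+\big)}\kappa.
\end{align*}
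In each of its variables, $\Kc_z$ is a fundamental solution of $-\Delta-z$ with Neumann condition. The part $G_z^\perp$ has zero mean on the sections and decays exponentially, with its derivatives, for $|x_1-y_1|\geq1$.

\begin{lemma}\label{regular}
For $x,y$ close to $0$, with $y_2=0$, we have
$$\Kc_z(x,y)=\frac{\cos(\kappa|x-y|)}{2\pi|x-y|}+R_z(x,y),$$
where $R$ is analytic in $(x,y,z)$ near $(0,0,0)$. Moreover, $R_0(0,0)=\gamma<0$.
\end{lemma}
\begin{proof}
Extend $\Kc_z$ evenly in $x_2$ and in $y_2$. Subtract $E(x-y)+E(x-y^*)$, where $E(x)=\cos(\kappa|x|)/(4\pi|x|)$ and $y^*=(y_1,-y_2,y_3)$. Near $(0,0)$, the remainder solves the elliptic equation $(\Delta_x+\Delta_y+2z)R_z=0$. It is therefore analytic in $(x,y)$, with estimates uniform in $z$. Since it is holomorphic in $z$, it is jointly analytic.

The Neumann heat kernel of $\omega_0$ at $\tilde x=\tilde y=0$ is $\sum_{l,m\in\ZZ}e^{-\pi^2t(l^2+4m^2)}=\vartheta(2\pi t)$. Hence, for $x=(x_1,0,0)$,
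$$G_0^\perp(x,0)-\frac1{2\pi|x_1|}=\int_0^\infty\frac{e^{-x_1^2/4t}}{\sqrt{4\pi t}}\Big(\vartheta(2\pi t)-1-\frac1{2\pi t}\Big)dt.$$
The Poisson formula gives $\vartheta(1/\tau)=\tau\vartheta(\tau)$. Letting $x_1\to0$, we obtain
$$R_0(0,0)=\frac1{2\pi\sqrt2}\int_0^\infty\Big(\vartheta-1-\frac1\tau\Big)\frac{d\tau}{\sqrt\tau}=\frac1{\pi\sqrt2}\int_1^\infty\Big(\vartheta-1-\frac1\tau\Big)\frac{d\tau}{\sqrt\tau}=\gamma.$$
Finally, $\vartheta(1)<2$, so $\vartheta(\tau)-1\leq e^{-\pi(\tau-1)/2}$ for $\tau\geq1$. The integral in \eqref{constants} is thus at most $2/\pi$, and $\gamma<0$.
\end{proof}

We also recall that $1-\zeta$ is the capacitary potential of $S$. If $\sigma_*$ is the equilibrium probability measure of $S$, then
\begin{equation}\label{equilibrium}
\int\frac{d\sigma_*(\xi')}{2\pi|\xi-\xi'|}=\frac{1-\zeta(\xi)}\alpha.
\end{equation}
By symmetry, the barycentre of $\sigma_*$ is $0$.

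\subsection{The mouth}

\begin{lemma}\label{mouth}
For $|z|$ small, there is a solution $Z_z$ of $-\Delta Z_z=zZ_z$ in $(0,\infty)\times\omega_0$, locally $H^1$ up to the boundary, which vanishes on the mouth, satisfies the Neumann condition elsewhere, and is such that
$$\bar Z_z(x_1)=\kappa^{-1}\sin\big(\kappa(x_1-\ell(z))\big)\qquad\text{for }x_1\geq1.$$
The difference $Z_z-\bar Z_z$ decays exponentially in $H^1$, uniformly in $z$. The function $\ell(z)$ is holomorphic, real for real $z$, and $\ell(0)=\ell$.
\end{lemma}
\begin{proof}
Let $V_+$ be the space of $H^1$ functions on the half-tube which vanish on the mouth and have zero mean on the sections $x_1\geq2$. The form $\Ec$ is coercive on $V_+$. So, for $|z|$ small, there is a unique $u\in(1-|x_1-2|)^++V_+$ such that $\Ec(u,\varphi)=z\int u\varphi$ for all $\varphi\in V_+$, and $u$ is holomorphic in $z$. The equation is satisfied by $u$ in $\{x_1<2\}$ and by $u-\bar u$ in $\{x_1>1\}$. Hence $u-\bar u$ decays exponentially and $-\bar u''=z\bar u$ on $(1,2)$. Replacing $\bar u$ on $[2,\infty)$ by the continuation of this solution, we get a solution $Z$ in the half-tube, with $\bar Z(2)=1$.

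For $z=0$, a solution which tends exponentially to a constant has zero energy by Green's formula, so it vanishes. Thus the slope of $\bar Z$ is not zero, and this slope determines the solution. For $|z|$ small, we can then normalize $Z$ as stated, with $\ell(z)$ holomorphic.

To compute $\ell(0)$, let $g$ be the Green function of $\mathbb C\setminus[1,\cosh\pi]$ with pole at infinity. It satisfies $g(w)=\log|w|-\log\frac{\cosh\pi-1}4+O(1/|w|)$. The map $w=\cosh\pi(x_1-ix_2)$ sends $(0,\infty)\times(-1,0)$ conformally onto the upper half-plane, and sends $[0,1]\times\{0\}$ onto $[1,\cosh\pi]$. Therefore
$$Z_0=\frac{g(w)}\pi=x_1-\frac1\pi\log\frac{\cosh\pi-1}2+O(e^{-\pi x_1}),$$
and $(\cosh\pi-1)/2=\sinh^2(\pi/2)$.
\end{proof}

In the next two sections, $\chi_0,\dots,\chi_n$ denote smooth cut-off functions of $x_1$, with bounded derivatives and disjoint supports not containing $L$. The function $\chi_i$ equals $1$ within distance $cL$ of $b_i$, where $b_0=0$.

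\section{The explicit model}\label{sec-th2}

In this section we prove Theorem \ref{th2}. The constants depend only on the $a_i$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Omega)$. We choose $\eta_0$ so small that Lemma \ref{regular} applies in $B(0,2\eta_0)$ and that $c_i:=\frac1{\alpha\eta_i}+\gamma>0$. We set $\eta=\max\eta_i$.

After dilation, $A_\eps$ becomes the operator $\mathcal Av=-v''$ on $(\ell,L)$, with Dirichlet conditions at the ends and
\begin{equation}\label{jump}
v(b_i)=c_iJ_i,\qquad\text{where }J_i=v'(b_i^+)-v'(b_i^-).
\end{equation}
We must show that the eigenvalues of $G$ and of $\mathcal A^{-1}$ differ by at most $C(1+\eta L)$.

\medskip\noindent\underline{Reduction to one-dimensional sources.}
Let $\mathcal P$ be the orthogonal projection of $L^2(\Omega)$ onto the functions of $x_1$ which vanish for $x_1<1$. We identify this space with $L^2(1,L)$. Every $u\in V$ vanishes on the mouth, so the Poincar\'e inequalities in the first cube and in the sections give $\|(1-\mathcal P)u\|^2\leq C\Ec(u)$. Thus
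$$0\leq G-G^{1/2}\mathcal PG^{1/2}\leq C.$$
Since $G^{1/2}\mathcal PG^{1/2}$ and $\mathcal PG\mathcal P$ have the same non-zero eigenvalues, the eigenvalues of $G$ and of $\mathcal PG\mathcal P$ differ by at most $C$. The same argument applies to $\mathcal A^{-1}$ and its compression to $L^2(1,L)$. It is therefore enough to prove that
\begin{equation}\label{goal}
|\langle f,Gf\rangle-\langle f,v\rangle|\leq C(1+\eta L)
\end{equation}
for $f\in L^2(1,L)$ with $\|f\|=1$ and $v=\mathcal A^{-1}f$.

If $f\geq0$, then $v\geq0$. The numbers $v'(\ell)$, $-v'(L)$ and $J_i$ are then non-negative, and their sum is $\int f\leq\sqrt L$. Splitting a general $f$ into $f^+-f^-$, we get
\begin{equation}\label{vbound}
\|v'\|_\infty+\sum|J_i|\leq C\sqrt L.
\end{equation}
We have $v=v'(\ell)(x_1-\ell)$ on $[\ell,1]$, and we extend $v$ to $[0,\ell]$ by this formula.

\medskip\noindent\underline{The approximate solution.}
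Let $\sigma_i$ be the image of $\sigma_*$ by $\xi\mapsto P_i+\eta_i\xi$. We define the layers
$$w_0=Z_0-(x_1-\ell),\qquad w_i=\Kc_0\sigma_i+(x_1-b_i)^+\quad(i\geq1).$$
The mean $\bar w_0$ vanishes for $x_1\geq1$. For $i\geq1$, $|\bar w_i|\leq\eta_i$, and $\bar w_i$ vanishes for $|x_1-b_i|\geq\eta_i/2$ because $\sigma_i$ has barycentre $P_i$. Each layer is bounded in $L^2$ and decays exponentially away from $b_i$. We set
$$U=v+v'(\ell)\chi_0w_0-\sum_{i\geq1}J_i\chi_iw_i.$$
This function belongs to $H^1(\Omega)$ and vanishes on the mouth and on the end $x_1=L$. We have $-v''=f-\sum J_i\mathbf d_i$ and $-\Delta w_i=\sigma_i-\mathbf d_i$, where $\mathbf d_i$ is the area measure of the section $x_1=b_i$. Hence, for every $\varphi\in H^1(\Omega)$ vanishing on the mouth and on the end,
\begin{equation}\label{weak}
\Ec(U,\varphi)=\langle f+\rho,\varphi\rangle-\sum J_i\int\varphi\,d\sigma_i.
\end{equation}
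The term $\rho$ comes from the cut-offs and satisfies $\|\rho\|\leq Ce^{-cL}$. Moreover, $\|U\|\leq CL^2$ and
\begin{equation}\label{Uv}
|\langle f,U-v\rangle|\leq C\sqrt L\,\eta^{3/2}\leq C(1+\eta L).
\end{equation}

\medskip\noindent\underline{The defect on the holes.}
By Lemma \ref{regular}, \eqref{equilibrium} and \eqref{jump}, we have in $\Omega\cap B(P_i,2\eta_i)$
$$U=\frac{J_i}{\alpha\eta_i}\,\zeta\Big(\frac{x-P_i}{\eta_i}\Big)+r_i,$$
where
$$r_i=v-v(b_i)-J_i(x_1-b_i)^+-J_i\int\big(R_0(x-P_i,y-P_i)-\gamma\big)\,d\sigma_i(y).$$
By \eqref{vbound}, $|\grad r_i|\leq C\sqrt L$ and $|r_i|\leq C\eta_i\sqrt L$ there. Let $\theta$ be a cut-off equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and let $e=\sum\theta((x-P_i)/\eta_i)\,r_i$. Then $u=U-e$ belongs to $V$, and
\begin{equation}\label{ebound}
|e|\leq C\eta\sqrt L,\qquad\Ec(e)\leq C\eta^3L.
\end{equation}

\medskip\noindent\underline{Conclusion.}
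Let $g=Gf-u$. By \eqref{weak}, $\Ec(g,\varphi)=\Ec(e,\varphi)-\langle\rho,\varphi\rangle$ for all $\varphi\in V$. Since $\|\varphi\|^2\leq CL^2\Ec(\varphi)$ on $V$, we get $\Ec(g)\leq2\Ec(e)+Ce^{-cL}$. We start from the identity $\langle f,Gf\rangle=2\langle f,u\rangle-\Ec(u)+\Ec(g)$ and use \eqref{weak} with $\varphi=u$ and $\varphi=e$. This gives
$$\langle f,Gf\rangle=\langle f,U\rangle-\sum J_i\int e\,d\sigma_i-\Ec(e)+\Ec(g)-\langle\rho,U-2e\rangle.$$
Now \eqref{goal} follows from \eqref{vbound}, \eqref{Uv} and \eqref{ebound}.

For fixed $\delta_i$, an affine change of variable from $(\ell\eps,a_1)$ to $(0,a_1)$ multiplies each term of the Rayleigh quotient of $A_\eps$ by $1+O(\eps)$. Hence $\lambda^k(A_\eps)=\lambda^k(1+O(\eps))$ uniformly in $k$. Since $\lambda^k\leq\pi^2(k+n)^2$, the last assertion of Theorem \ref{th2} follows.\hfill$\square$

\section{The convergent expansion}\label{sec-th3}

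In this section we prove Theorem \ref{th3}. We write $\kappa=\eps\mu$ and $z=\eps^2\mu^2$, with $\mu$ close to $\mu_0=\sqrt{\lambda^k}$. We start from the solution $Z_z$ at the mouth and determine the flux through each hole in turn. The condition at the open end is then an analytic equation in $(\eps,\mu)$.

\medskip\noindent\underline{The equation on a hole.}
Let $\mathcal X$ be the space of distributions of $H^{-1/2}(\RR^2)$ supported in $S$. Its dual is $H^{1/2}(S)$. The operator $\Sc$ with kernel $1/(2\pi|\xi-\xi'|)$ is the Fourier multiplier by the inverse of the modulus of the frequency. It is bounded and coercive on $\mathcal X$, so it is an isomorphism from $\mathcal X$ onto $H^{1/2}(S)$. By \eqref{equilibrium}, $\Sc^{-1}1=\alpha\sigma_*$. Let $\Sc_i(\eps,\mu)$ be the operator with kernel
$$\eta_i\Kc_z(\eta_i\xi,\eta_i\xi')=\frac{\cos(\delta_i\eps^2\mu|\xi-\xi'|)}{2\pi|\xi-\xi'|}+\delta_i\eps\,R_{\eps^2\mu^2}(\delta_i\eps\xi,\delta_i\eps\xi').$$
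The kernel $|\xi-\xi'|^{2m-1}$ is the product of a polynomial and of the kernel of $\Sc$. Multiplication by a coordinate is bounded on $\mathcal X$ and on $H^{1/2}(S)$, so this kernel defines an operator of norm at most $C^{m+1}$. Together with Lemma \ref{regular}, this shows that $\Sc_i$ is analytic in $(\eps,\mu)$ near $(0,\mu_0)$. Since $\Sc_i(0,\mu)=\Sc$, it is invertible there.

We define functions $Y_i$ of one variable and distributions $\sigma_i\in\mathcal X$ by
\begin{align}
Y_0(x)&=\mu^{-1}\sin\big(\mu(x-\eps\ell(\eps^2\mu^2))\big),\nonumber\\
\Sc_i\sigma_i&=\delta_i\,Y_{i-1}(a_i+\delta_i\eps^2\xi_1),\label{holeeq}\\
Y_i(x)&=Y_{i-1}(x)+\mu^{-1}\big\langle\sigma_i,\sin\big(\mu(x-a_i-\delta_i\eps^2\xi_1)\big)\big\rangle.\nonumber
\end{align}
They are analytic in $(\eps,\mu)$, and real when $\eps$ and $\mu$ are real.

\medskip\noindent\underline{The equation at the open end.}
For $\eps=0$, we have $\sigma_i=\alpha\delta_iY_{i-1}(a_i)\sigma_*$. The $Y_i$ are then the successive pieces of the solution $y$ of $-y''=\mu^2y$ with $y(0)=0$, $y'(0)=1$ and the jump conditions of $A_0$. Hence $Y_n(1)$ vanishes at $(0,\mu_0)$. At this point, the usual Wronskian identity gives
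$$y'(1)\,\partial_\mu y(1)=2\mu_0\int_0^1y^2\neq0.$$
By the implicit function theorem, the equation $Y_n(1)=0$ has a real analytic solution $\mu(\eps)$ with $\mu(0)=\mu_0$.

\medskip\noindent\underline{The quasimode.}
Take $\eps>0$ small and $\mu=\mu(\eps)$. Let $\sigma_i^\eps$ be the image of $\sigma_i$ by $\xi\mapsto P_i+\eta_i\xi$. In the function $Z_z-\sum\Kc_z\sigma_i^\eps$, we multiply $Z_z-\bar Z_z$ by $\chi_0$ and each $G_z^\perp\sigma_i^\eps$ by $\chi_i$. We call $U\in H^1(\Omega)$ the result.

Near the mouth, $U=Z_z$. Near the $i$-th hole, $U=\eps^{-1}Y_{i-1}(\eps x_1)-\Kc_z\sigma_i^\eps$, which vanishes on the hole by \eqref{holeeq}. On the end, $U=\eps^{-1}Y_n(1)=0$. Thus $U\in V$. The $\sigma_i^\eps$ vanish against the elements of $V$, so
$$\forall\varphi\in V,\qquad\Ec(U,\varphi)-z\int U\varphi=\int\rho\,\varphi,$$
where $\rho$ comes from the cut-offs. The $\sigma_i$ are bounded in $\mathcal X$, so $\|\rho\|\leq Ce^{-cL}$. The formula for $\bar Z_z$ shows that $\|U\|\geq1$.

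By the spectral theorem, $\Delta_\eps$ has an eigenvalue at distance $O(e^{-c/\eps})$ from $\mu(\eps)^2$, with a smaller $c$. By Theorem \ref{th2}, $\lambda^m_\eps$ tends to $\lambda^m$ for each $m$, and these limits are distinct. So this eigenvalue is $\lambda^k_\eps$, and the series of Theorem \ref{th3} is the Taylor series of $\mu(\eps)^2$.

\medskip\noindent\underline{The first coefficient.}
Theorem \ref{th2} gives $\lambda^k_\eps=\lambda^k(A_\eps)+O(\eps^2)$. Hence $\lambda^k_1$ is the derivative at $0$ of the simple eigenvalue $\lambda^k(A_\eps)$. The motion of the left endpoint contributes $\ell\,u_k'(0)^2$, and the variation of the $i$-th coupling constant contributes $-\gamma\alpha^2\delta_i^2u_k(a_i)^2$. The sum is positive because $\ell>0$, $\gamma<0$ and $u_k'(0)\neq0$.\hfill$\square$

\end{document}
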